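# Learning extremal graphical structures without a parametric model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing guarantees for learning an undirected extremal graphical model require either that the graph is a tree or that the model is Hüsler–Reiss. We remove both restrictions. For exponent measures with smooth densities and interactions of order at most $r$, we construct a rank-based estimator whose running time is of order $d^r$ in the dimension $d$. It recovers a sparse graph of any shape from about $\kappa^{-2-1/\xi}\log d$ observations in the domain of attraction, where $\kappa$ is the strength of the weakest edge and $\xi$ is the second order index. No incoherence, faithfulness or positive dependence is assumed, and the graph may be disconnected. A lower bound shows that this sample size is optimal up to a power of $\log(1/\kappa)$, even if the model is known to be Hüsler–Reiss. We also show that some quantitative regularity assumption is unavoidable.

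## 1 Introduction

Floods, heatwaves and financial crises involve many variables at once, so assessing their risk requires a model for the joint tail of a random vector $X=(X_1,\dots,X_d)$. Few observations carry information on this tail, and for large $d$ the model has to be sparse. The extremal graphical models of Engelke and Hitz (2020) express sparsity through a graph $G=(V,E)$ on $V=\{1,\dots,d\}$. Its missing edges are conditional independencies in the limit of threshold exceedances.

Learning $G$ from data is understood in two cases. If $G$ is a tree, it can be recovered nonparametrically (Engelke and Volgushev, 2022). If the limit is a Hüsler–Reiss distribution, Engelke, Lalancette and Volgushev (2021) recover general connected graphs under an incoherence condition. Their method estimates the zeros of a matrix derived from the extremal variogram, and the parametric assumption is what links these zeros to the graph. This leaves a basic question: can a general extremal graph be learned in high dimensions without a parametric model, and at what cost?

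We show that it can, and that for smooth models the rate is the parametric one up to logarithms. Suppose that the logarithm of the exponent measure density is smooth, with interactions among at most $r$ variables and of total size at most $B$ at each node. If $G$ has maximal degree $s$, one can take $r$ to be the size of its largest clique and $B$ of order $s^{r-1}$. Our main result (Theorem 2 and Corollary 1) is that

$$
n\ \ge\ C\,(B^2/\kappa)^{2+1/\xi}\,\log^{C}(eB^2/\kappa)\,\log d
$$

observations with unknown margins suffice to recover $G$ exactly. The edge strength $\kappa$ is defined without reference to a parametric family, and it is positive on every edge. For pairwise interactions, the running time is quadratic in $d$.

The method replaces the Hüsler–Reiss precision matrix by the negative Hessian of the log-density. This is a function of many variables, but only weighted averages of it are needed. We write these averages in a form whose error is the *product* of the errors in two score functions. A slow rate for the scores then gives the parametric rate for the averages. The slow rate holds without any condition on eigenvalues. Every quantity involved depends only on margins of dimension at most $3r-2$, so a second order condition on those margins is enough.

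Our second contribution consists of two lower bounds. Theorem 3 shows that order $\kappa^{-2-1/\xi}\log d$ observations are necessary even within the Hüsler–Reiss family. Theorem 4 shows that, without a bound on $B$, an edge cannot be tested even on four nodes.

Section 2 gives background. Section 3 defines the estimator and states its concentration bound. Section 4 treats graph recovery, Section 5 the lower bounds and Section 6 open questions. All proofs are in the Supplementary Material, whose labels start with "S".

### 1.1 Related work on learning graphical structures

The closest work is Engelke, Lalancette and Volgushev (2021). For Hüsler–Reiss models, they detect edges of strength $(\log d/n)^{\xi/(2\xi+1)}$, up to a logarithm. Later methods for general graphs stay in this family or extend it parametrically (Wan and Zhou, 2023; Engelke and Taeb, 2025; Brück, Engelke and Volgushev, 2026); see Engelke et al. (2024) for a review. Score matching (Hyvärinen, 2005) was applied to parametric tail models by de Fondeville and Davison (2018) and Lederer and Oesting (2023). Our Proposition S1 is a version, on growing sets, of known bounds for empirical tail dependence functions (Goix, Sabourin and Clémençon, 2015; Bücher et al., 2026).

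Outside extremes, discrete Markov random fields of order $r$ can be learned from $O(\log d)$ samples in time $d^{O(r)}$ (Bresler, 2015; Klivans and Meka, 2017). Shah, Shah and Wornell (2021) treat parametric pairwise fields on bounded domains. Nonparametric pairwise fields have been fitted by penalized score matching (Sun, Kolar and Xu, 2015; Janofsky, 2015; Fan et al., 2026). The idea of reading the graph from the Hessian of a log-density comes from Spantini, Bigoni and Marzouk (2018), and it is used for estimation by Baptista et al. (2021) and Zheng et al. (2023). These works sample from the model itself. Here, only low-dimensional distribution functions of the data are close to those of the model.

Estimators with a product remainder are standard in semiparametric statistics (Chernozhukov et al., 2018), and Yu, Gupta and Kolar (2020) debias score matching in parametric graphical models. The slow rate over an $L^1$ ball follows the argument of Greenshtein and Ritov (2004). Theorem 3 perturbs a distribution only far in its tail, as in Hall and Welsh (1984) and Drees and Huang (1998). Theorem 4 is an extremal analogue of the hardness result of Shah and Peters (2020).

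### Notation

We write $|x|$ for the maximum norm, $x_A$ for a subvector, $\mathbf 1$ for the vector of ones and $\mu(\varphi)=\int\varphi\,d\mu$. Vector inequalities are componentwise. For piecewise smooth functions, $\partial_i$ is the left derivative. Throughout, $d\ge2$ and $r\ge2$. Unless stated otherwise, $C,c>0$ depend only on the parameters $K,\xi,\eta,r,\gamma$ introduced below, and may change from line to line.

## 2 Background

### 2.1 Exponent measures and domains of attraction

Let $X$ have continuous margins $F_l$, and put $Z_l=-\log\{1-F_l(X_l)\}$. The vector $X$ is in the domain of attraction of the exponent measure $\Lambda$ on $[-\infty,\infty)^d$ if $e^y\,\mathbb P(Z-y\mathbf 1\in\cdot)\to\Lambda$ as $y\to\infty$, on continuity sets bounded away from $(-\infty,\dots,-\infty)$. Then

$$
\Lambda(\mathcal S+y\mathbf 1)=e^{-y}\Lambda(\mathcal S),\qquad \Lambda(x_i>0)=1. \tag{2.1}
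$$

If $Y$ is the associated multivariate Pareto vector, the law of $\log Y$ is proportional to $\Lambda$ on $\{\max_l x_l>0\}$.

Let $P_i$ be the restriction of $\Lambda$ to $\{x_i>0\}$. By (2.1), under $P_i$ the coordinate $x_i$ is standard exponential and independent of $x-x_i\mathbf 1$. The tail copula of $X_J$ is $R_J(u)=\Lambda(x_J>-\log u)$.

### 2.2 Extremal graphical models

We assume throughout that $V$ is partitioned into unknown blocks with the following property. The measure $\Lambda$ is carried by the points whose finite coordinates form exactly one block $D$, and there it has a positive $C^2$ density $\lambda$ on $\mathbb R^D$. A single block is the setting of Engelke and Hitz (2020). Different blocks are asymptotically independent.

For $i,j$ in the same block, define the *score* and the *extremal precision function* by

$$
\psi_i=-\partial_i\log\lambda,\qquad \Theta_{ij}=\partial_j\psi_i=-\partial_i\partial_j\log\lambda .
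$$

Put $\Theta_{ij}=0$ for $i,j$ in different blocks. We assume $\psi_i\in L^2(P_i)$ and $\Theta_{ij}\in L^1(P_i)$. By (2.1), both functions are invariant under $x\mapsto x+y\mathbf 1$.

For a single block, $Y_i\perp_e Y_j\mid Y_{\setminus\{i,j\}}$ means that $x_i$ and $x_j$ are conditionally independent given the other coordinates under every $P_m$. This holds exactly when $\lambda$ is the product of a function free of $x_i$ and a function free of $x_j$. The conditional independence graph therefore has edge set

$$
E=\{(i,j): i\ne j,\ \Theta_{ij}\not\equiv0\}.
$$

With several blocks, this defines the disjoint union of their graphs, in line with Engelke, Ivanovs and Strokorb (2025). Let $\mathrm{ne}[i]$ consist of $i$ and its neighbors. Then $\psi_i$ is a function of $x_{\mathrm{ne}[i]}$.

**Example 1 (Hüsler–Reiss model).** Here $\log\lambda$ is quadratic. The function $\Theta_{ij}$ is constant and equals the entry of the Hüsler–Reiss precision matrix.

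**Example 2 (Pairwise models).** Let $\lambda(x)\propto\exp\{-d^{-1}\sum_l x_l-\sum_{(i,j)}V_{ij}(x_i-x_j)\}$, with the coordinates shifted so that (2.1) holds. This family has an unknown function on each edge. It includes the Hüsler–Reiss models and the extremal tree models with smooth positive densities.

### 2.3 Averaged precisions

Fix a nondecreasing $C^\infty$ function $a$ with $a=0$ on $[-\infty,0]$ and $a=1$ on $[1,\infty)$, and write $a_i=a(x_i)$. For $i\ne j$ and a test function $h$, define

$$
\theta_{ij}(h)=\Lambda(a_i\,a_j\,h\,\Theta_{ij}).
$$

This is an average of $\Theta_{ij}$ over the region where both variables are extreme. It vanishes whenever $(i,j)\notin E$.

## 3 Estimation of averaged precisions and concentration bounds

### 3.1 The estimator

Let $X_1,\dots,X_n$ be independent copies of $X$, and let $1\le k<n$. Define the pseudo-observations and the empirical exponent measure by

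$$
\hat x_{tl}=\log\frac{k}{\#\{t':X_{t'l}\ge X_{tl}\}},\qquad \hat\Lambda=\frac1k\sum_{t=1}^n\delta_{\hat x_t}.
$$

With $\xi$ and $\eta$ from Assumption 1 below, put

$$
L=\log(n/k),\qquad \varepsilon=(k/n)^\xi,\qquad I=[1-\eta L,\ 2+\xi L],\qquad \ell=1+(\xi+\eta)L,
$$

so that $\ell$ is the length of $I$. Let $N=\lceil\varepsilon^{-1/(3r)}\rceil$ and

$$
b_m(y)=\frac1{2m^2}\sin\Big(\frac{\pi m\,(y-1+\eta L)}{\ell}\Big)1\{y\in I\},\qquad m=1,\dots,N.
$$

For $A\subset V$, let $\mathcal F_A$ be the set of products $\prod_{l\in A}b_{m_l}(x_l)$. Let $\mathcal F_i$ be the union of the $\mathcal F_A$ over all $A\ni i$ with $|A|\le r$, and let $\mathcal F_{ij}=\mathcal F_i\cap\mathcal F_j$. For $M\ge1$, set

$$
\mathcal B_i(M)=\Big\{\sum_{f\in\mathcal F_i}c_f f:\ \sum_f|c_f|\le M\Big\}.
$$

The first step is score matching. Let $\hat\psi_i$ minimize the convex quadratic function

$$
S\longmapsto\hat\Lambda\big(a_iS^2-2\,\partial_i(a_iS)\big),\qquad S\in\mathcal B_i(M), \tag{3.1}
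$$

up to an additive error of $M^2/\sqrt k$.

The second step is explicit. Define

$$
Q(g;S,S')=\partial_j(gS)+\partial_i(gS')-gSS'-\partial_i\partial_jg,
$$

and, for $f\in\mathcal F_{ij}$,

$$
\hat\theta_{ij}(f)=\hat\Lambda\big(Q(a_ia_jf;\hat\psi_i,\hat\psi_j)\big). \tag{3.2}
$$

The reason for this choice is the following identity, proved in Section S2. For $g=a_ia_jf$ and all $S\in\mathcal B_i(M)$ and $S'\in\mathcal B_j(M)$,

$$
\Lambda\big(Q(g;S,S')\big)=\theta_{ij}(f)-\Lambda\big(g\,(S-\psi_i)(S'-\psi_j)\big). \tag{3.3}
$$

### 3.2 Concentration of the estimator

**Assumption 1 (Second order condition).** There are $K\ge1$, $\xi>0$ and $\eta\in(0,1]$ such that the following hold for all $q\in(0,1]$.

(a) For all $J\subset V$ with $|J|\le3r-2$ and all $u\in[0,q^{-\eta}]^J$ with $\min_l u_l\le1$,

$$
\big|q^{-1}\mathbb P\big(F_J(X_J)>1-qu\big)-R_J(u)\big|\le Kq^\xi .
$$

(b) For every $i$ and every neighbor $l$ of $i$, we have $1-R_{il}(1,q^{-\eta})\le Kq^\xi$.

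**Remark 1.** The usual second order condition bounds the difference in (a) by $K'q^{\xi'}$ for $u\in[0,1]^J$. Applied at level $q^{1-\eta}$, it gives (a) for any $\xi<\xi'$, with $\eta=(\xi'-\xi)/(1+\xi')$ and $K=K'\vee1$.

Engelke, Lalancette and Volgushev (2021) assume (a) for triples with $\eta=1$, and show that this forces a uniformly bounded variogram. That excludes, for instance, long Hüsler–Reiss chains with equal edge weights. Our tail condition (b) concerns only edges. On the other hand, for $r=2$ we need quadruples where they need triples.

**Theorem 1.** *Let Assumption 1(a) hold, let $M\ge1$, and put*

$$
\alpha^2=\max_{i\in V}\ \min_{S\in\mathcal B_i(M)}\Lambda\big(a_i(S-\psi_i)^2\big).
$$

*For every $z\ge0$, with probability at least $1-e^{-z}$,*

$$
\max_{i\ne j}\ \max_{f\in\mathcal F_{ij}}\big|\hat\theta_{ij}(f)-\theta_{ij}(f)\big|\ \le\ \alpha^2+CM^2\Big\{\Big(\frac kn\Big)^\xi+\sqrt{\frac{\log d+z}{k}}\Big\}.
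$$

The theorem makes no assumption on the graph and uses no sample splitting. The approximation error $\alpha$ enters only through its square. The term in braces has the same order as the error in estimating all pairwise extremal correlations.

## 4 Learning general extremal graphical models

### 4.1 Sparsity and smoothness

Fix $\gamma\ge0$. For $h\in C^p(\mathbb R^A)$, let $\|h\|_p$ be the smallest number such that every partial derivative of $h$ of order $0,\dots,p$ is bounded in absolute value by $\|h\|_p(1+|x_A|)^\gamma$.

**Assumption 2 (Interactions of order $r$).** There are an integer $p\ge1$ and a number $B\ge1$ such that, for every $i$,

$$
\psi_i(x)=\sum_A\psi_{i,A}(x_A),\qquad \sum_A\|\psi_{i,A}\|_p\le B,
$$

where the sums run over the sets $A$ with $i\in A\subset\mathrm{ne}[i]$ and $|A|\le r$.

In Examples 1 and 2, the score has such a decomposition with $r=2$, whatever the graph. In general, the decomposition is a consequence of sparsity. The next result shows this, and gives an infinite-dimensional class on which both assumptions hold uniformly in $d$.

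**Proposition 1.** *Let $G$ have maximal degree $s$ and no clique with more than $r$ nodes.*

*(i) If $\|\psi_i\|_p\le B_0$ for all $i$, where $B_0\ge1$, then Assumption 2 holds with $B=2^{r+\gamma}r^p(s+1)^{r-1}B_0$.*

*(ii) Suppose that there is one block, and let $\mathcal L_G$ be the Laplacian of $G$. Suppose that, for some $c_0>0$, the matrix $\Theta(x)-c_0\mathcal L_G$ is positive semi-definite for all $x$. Suppose also that the entries of $\Theta(x)$ and their derivatives of order less than $p$ are continuous and bounded by $1/c_0$. If $X$ satisfies the usual second order condition of Remark 1, then Assumptions 1 and 2 hold with $\gamma=1$ and any $\xi<\xi'$. The constants depend only on $c_0,s,r,p,K',\xi',\xi$.*

### 4.2 The strength of an edge

We measure the strength of a pair by

$$
\kappa_{ij}=\sup\big\{|\theta_{ij}(h)|:\ h=h(x_A),\ \|h\|_{3r}\le1\big\},
$$

where $A$ ranges over the sets with $\{i,j\}\subset A\subset\mathrm{ne}[i]\cup\mathrm{ne}[j]$ and $|A|\le r$. This quantity does not depend on $n$ or on the tuning parameters. It can be compared with the mean absolute precision

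$$
\omega_{ij}=\int_{\{x_i>0,\,x_j>0\}}|\Theta_{ij}|\,d\Lambda .
$$

In a Hüsler–Reiss model, $\omega_{ij}=\chi_{ij}|\Theta_{ij}|$, where $\chi_{ij}=R_{ij}(1,1)$ is the extremal correlation.

**Proposition 2.** *Let Assumptions 1(b) and 2 hold.*

*(i) We have $\kappa_{ij}>0$ if and only if $(i,j)\in E$.*

*(ii) If $\Theta_{ij}$ does not change sign, then $\kappa_{ij}\ge\omega_{ij}/e$.*

*(iii) Let $p\ge2$, and suppose that $r=2$ or that $r$ exceeds the maximal degree. Then $\kappa_{ij}\ge c\,\omega_{ij}^{\,1+3r/(p-1)}$, where $c$ also depends on $p$ and $B$.*

### 4.3 The algorithm

> **Algorithm 1.** Input: the data, the parameters $r,\xi,\eta$, and tuning parameters $k,M,\tau$.
> 1. Compute $\hat\Lambda$ from the ranks.
> 2. For each $i\in V$, compute $\hat\psi_i$ from (3.1).
> 3. Return $\hat G=(V,\hat E)$, where $\hat E=\{(i,j):\max_{f\in\mathcal F_{ij}}|\hat\theta_{ij}(f)|>\tau\}$.

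Problem (3.1) has at most $rd^{r-1}N^r$ variables and involves fewer than $k$ observations. Its curvature constant on $\mathcal B_i(M)$ is $O(M^2)$, so $O(\sqrt k)$ Frank–Wolfe steps reach the required accuracy (Jaggi, 2013, Theorem 1). After ranking, the algorithm therefore takes $O(d^rN^rk^{3/2})$ operations. This is $O(d^rk^2)$ whenever $k\varepsilon^2\ge1$.

### 4.4 Consistency results

Put $\nu=\min\{1,p/(3r)\}$ and $\beta=\gamma+3r+1$. The following is the main result of the paper.

**Theorem 2.** *Let Assumptions 1 and 2 hold. There are constants $C_1,C_2,C_3$, depending only on $K,\xi,\eta,r,\gamma$, with the following property. Let $1\le k<n$ and*

$$
M\ge C_1B\,\ell^{\beta}\,\varepsilon^{(\nu-1)/2},\qquad \tau\ge C_2M^2\varepsilon .
$$

*Then, with probability at least $1-d\exp(-k\varepsilon^2)$,*

$$
\{(i,j):\kappa_{ij}>C_3\,\ell^\beta\tau\}\ \subset\ \hat E\ \subset\ E .
$$

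Thus no false edge is selected, however weak the true edges are. With the smallest admissible $M$ and $\tau$, every edge of strength above $CB^2\ell^{3\beta}\varepsilon^\nu$ is found.

**Corollary 1.** *Let Assumptions 1 and 2 hold, and suppose that $\kappa_{ij}\ge\kappa$ on every edge, where $\kappa\in(0,1]$. Let $\delta\in(0,1)$. With suitable tuning parameters, $\mathbb P(\hat G=G)\ge1-\delta$ whenever*

$$
n\ \ge\ C\Big\{\frac{B^2}{\kappa}\log^{3\beta}\Big(\frac{eB^2}{\kappa}\Big)\Big\}^{(2+1/\xi)/\nu}\log\frac d\delta .
$$

Already for $p=1$, which asks only for two derivatives of $\log\lambda$, the sample size is logarithmic in $d$. For fixed $r$, it is also polynomial in the degree and in $1/\kappa$.

For $p\ge3r$ we have $\nu=1$. Edges of strength $B^2(\log d/n)^{\xi/(2\xi+1)}$, up to logarithms, are then recovered. This exponent was previously known for general graphs only in incoherent Hüsler–Reiss models.

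**Remark 2 (Tuning).** The constants $K$, $B$ and $\gamma$ need not be known. For example, let $\nu=1$ and fix $c\in(0,1/4)$. Then $M=\varepsilon^{-c}$ and $\tau=\varepsilon^{1-3c}$ are admissible for all small $\varepsilon$, and they recover the edges with $\kappa_{ij}\ge\varepsilon^{1-4c}$. Conservative values of $\xi$ and $\eta$ may also be used, since Assumption 1 remains true when both $\eta$ and $\xi/\eta$ are decreased.

## 5 Lower bounds

The first result shows that a parametric model does not improve the exponent.

**Theorem 3.** *Fix $\xi,\eta,r,p$, and let $\gamma=1$. There are constants $K,B,c,d_0$, depending only on these parameters, with the following property. Let $d\ge d_0$, $\kappa\in(0,c]$ and*

$$
n\le c\,\kappa^{-2-1/\xi}\log d .
$$

*For every estimator $\hat G$, there is a distribution satisfying Assumptions 1 and 2 under which $\mathbb P(\hat G\ne G)\ge1/2$. Its limit is Hüsler–Reiss, its graph is connected with maximal degree at most five, and $\min(\kappa_{ij},\omega_{ij})\ge\kappa$ on every edge.*

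For $p\ge3r$ and fixed, sufficiently large $K$ and $B$, Corollary 1 and Theorem 3 determine the minimax sample size up to a power of $\log(1/\kappa)$. If edges are measured by $\omega_{ij}$, the same is true under Proposition 2(ii). Under Proposition 2(iii), the exponent in the upper bound tends to the optimal value $2+1/\xi$ as $p\to\infty$.

Trees can be learned without assumptions on densities. The second result shows that, for general graphs, even infinite differentiability is not enough without a quantitative bound.

**Theorem 4.** *Let $d=4$, $r=3$ and $\gamma=1$, and fix $\xi,\eta,p$. For sufficiently large $K$, let $\mathcal P$ be the class of distributions that satisfy Assumption 1 with constant $K$ and Assumption 2 with some finite $B$. Let $\mathcal P_0\subset\mathcal P$ consist of those with $(1,2)\notin E$. There is $P^*\in\mathcal P\setminus\mathcal P_0$ such that, for every $n$ and every test $\phi=\phi(X_1,\dots,X_n)\in[0,1]$,*

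$$
\mathbb E_{P^*}\phi\ \le\ \sup_{P\in\mathcal P_0}\mathbb E_P\,\phi .
$$

## 6 Extensions and future work

We have not optimized the power of the logarithm, and we do not know whether the dependence on $B$, or the exponent for $p<3r$, is sharp. Our results also exclude exponent measures with mass on overlapping faces and singular measures such as max-linear models.

Theorem 1 gives simultaneous error bounds with unspecified constants. A limit law for $\hat\theta_{ij}(f)$ would give calibrated tests for single edges. It would also give a test of the Hüsler–Reiss hypothesis, which states that every $\Theta_{ij}$ is constant. By (3.3), a natural route is to estimate the scores at a rate faster than $k^{-1/4}$ and to use the linearizations of Bücher et al. (2026). The finite-sample behavior of Algorithm 1 remains to be studied numerically.

# Supplementary Material

Section S1 derives the recovery results from Theorem 1, which is proved in Section S2. Section S3 proves the lower bounds. Section S4 contains three auxiliary lemmas and the proofs of Propositions 1 and 2.

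## S1 Proofs of the graph recovery results

### S1.1 Proof of Theorem 2

We may assume $k\varepsilon^2\ge\log d$, since the claim is otherwise empty.

Apply Lemma S6 to each $\psi_{i,A}$, with smoothness $3r\nu$ and $N'=\varepsilon^{-1/(6r)}$. Let $S_i$ be the sum of the approximants. Its coefficients have absolute sum at most $CB\ell^\beta\varepsilon^{(\nu-1)/2}$, so $S_i\in\mathcal B_i(M)$ if $C_1\ge1$ is large enough. Minkowski's inequality and Lemma S5(ii) give

$$
\|S_i-\psi_i\|_{L^2(P_i)}\le CB\big(\ell^\beta\varepsilon^{\nu/2}+\ell^\gamma\varepsilon^{1/2}\big)\le CM\sqrt\varepsilon .
$$

Hence $\alpha^2\le CM^2\varepsilon$. Take $z=k\varepsilon^2-\log d$ in Theorem 1. If $C_2\ge1$ is large enough, then with probability at least $1-d\exp(-k\varepsilon^2)$,

$$
|\hat\theta_{ij}(f)-\theta_{ij}(f)|\le\tau\qquad\text{for all } i\ne j,\ f\in\mathcal F_{ij}.
$$

On this event $\hat E\subset E$, because $\theta_{ij}=0$ for non-edges.

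On the same event, let $(i,j)\notin\hat E$. Then $|\theta_{ij}(f)|\le2\tau$ for all $f\in\mathcal F_{ij}$. Take any $h(x_A)$ from the definition of $\kappa_{ij}$. Let $h^\circ$ be its approximant from Lemma S6, with smoothness $3r$ and $N'=\varepsilon^{-1/(3r)}$. The coefficients of $h^\circ$ have absolute sum at most $C\ell^\beta$, so $|\theta_{ij}(h^\circ)|\le C\ell^\beta\tau$.

By Assumption 2,

$$
|\Theta_{ij}|\le\sum_{A'}\|\psi_{i,A'}\|_p\,(1+|x_{A'}|)^\gamma .
$$

We use Lemma S5(i) for the uniform part of the approximation error. For the truncation part, we use Lemma S5(ii) with the set $A\cup A'$. This gives

$$
|\theta_{ij}(h-h^\circ)|\le CB\ell^\beta\varepsilon+CB\ell^{2\gamma}\varepsilon\le C\tau .
$$

Taking the supremum over $h$ yields $\kappa_{ij}\le C_3\ell^\beta\tau$. ∎

### S1.2 Proof of Corollary 1

Let $y=B^2/\kappa\ge1$, let $\varepsilon_0=c_1\{y\log^{3\beta}(ey)\}^{-1/\nu}$ with $c_1\in(0,1)$, and take $k=\lfloor n\varepsilon_0^{1/\xi}\rfloor$. If the constant in the statement is large enough in terms of $c_1$, then $1\le k<n$ and

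$$
2^{-\xi}\varepsilon_0\le\varepsilon\le\varepsilon_0,\qquad k\varepsilon^2\ge2^{-1-2\xi}\,n\,\varepsilon_0^{2+1/\xi}\ge\log(d/\delta).
$$

Moreover, $\ell\le C\log(e/c_1)\log(ey)$. With the smallest $M$ and $\tau$ allowed in Theorem 2,

$$
C_3\ell^\beta\tau\le CB^2\ell^{3\beta}\varepsilon^\nu\le C\,c_1^\nu\log^{3\beta}(e/c_1)\,\kappa .
$$

This is less than $\kappa$ if $c_1$ is small enough. ∎

## S2 Proof of Theorem 1

### S2.1 Empirical tail copulas on growing sets

Let $\Delta$ be the supremum of $|\hat\Lambda(x_J>w)-\Lambda(x_J>w)|$ over all $|J|\le3r-2$ and all $w\in[1-\eta L,\infty)^J$ with $\max_l w_l\ge0$.

**Proposition S1.** *Under Assumption 1(a), with probability at least $1-e^{-z}$,*

$$
\Delta\le C\big\{\varepsilon+\sqrt{(\log d+z)/k}\big\}.
$$

Put $U_{tl}=1-F_l(X_{tl})$. Let $\mathbb P_n$ be the empirical law of $U_1,\dots,U_n$, with marginal distribution functions $\hat F_l$.

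**Lemma S1.** *Let $i\in J$, $|J|\le3r-2$, $v_0\in(0,1]$ and $1\le y\le2nv_0$. With probability at least $1-Ce^{-y}$,*

$$
\sup_{v:\ v_i\wedge1\le v_0}\big|(\mathbb P_n-\mathbb P)(U_J\le v)\big|\le C\sqrt{v_0y/n}.
$$

*The same holds with $U_J<v$ in place of $U_J\le v$.*

*Proof.* Let $n_0$ be the number of $t$ with $U_{ti}\le v_0$. Bernstein's inequality gives $|n_0-nv_0|\le C\sqrt{nv_0y}$, and hence $n_0\le Cnv_0$, with probability at least $1-2e^{-y}$.

Given their indices, these $n_0$ observations are an independent sample from the law of $U_J$ given $U_i\le v_0$. By Kiefer (1961), the empirical distribution function of such a sample is uniformly within $\sqrt{y/n_0}$ of the true one with probability at least $1-Ce^{-y}$, where $C$ depends only on $|J|$. The supremum is therefore at most $(\sqrt{n_0y}+|n_0-nv_0|)/n$. The version with strict inequalities follows by taking limits. ∎

*Proof of Proposition S1.* Write $q=k/n$, $y=z+C'\log d$ and $\rho=C''\sqrt{y/k}$, with large constants $C'$ and $C''$. Since $\Delta\le1$ almost surely, we may assume that $\rho\le1/4$ and $\eta L\ge1$. In particular, $y\le k$.

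Apply Lemma S1 to each single coordinate, with $v_0=2^mq\wedge1$ and with $y+m$ in place of $y$. Do this for $m=0,1,\dots$ until $v_0=1$. Since $y+m\le2^my$, the deviation on $[0,v_0]$ is at most $C2^mq\sqrt{y/k}$. Therefore

$$
|\hat F_l(v)-v|\le\rho\,(v\vee q),\qquad v\in[0,1],\ l\in V. \tag{S2.1}
$$

Next apply Lemma S1 to every pair $(J,i)$, with $v_0=2q\wedge1$. This gives

$$
q^{-1}\big|(\mathbb P_n-\mathbb P)(U_J<qu)\big|\le\rho\qquad\text{whenever }\min_l u_l\le2. \tag{S2.2}
$$

By a union bound, (S2.1) and (S2.2) hold together with probability at least $1-e^{-z}$.

Fix $w$ as in the definition of $\Delta$, put $u=e^{-w}$, and choose $i$ with $u_i\le1$. Almost surely, $\hat x_{tl}>w_l$ if and only if $\hat F_l(U_{tl})<qu_l$. Define

$$
u_l^-=\{u_l-\rho(u_l\vee1)\}_+,\qquad u_l^+=u_l+2\rho(u_l\vee1).
$$

By (S2.1),

$$
q^{-1}\mathbb P_n(U_J<qu^-)\ \le\ \hat\Lambda(x_J>w)\ \le\ q^{-1}\mathbb P_n(U_J<qu^+).
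$$

By (S2.2), we can replace $\mathbb P_n$ by $\mathbb P$ at a cost of $\rho$. We then replace $u_i^+$ by $u_i^+\wedge1$ at a cost of $2\rho$.

Since $u_l\vee1\le q^{-\eta}/e$, both vectors now lie in the range of Assumption 1(a). Thus $\hat\Lambda(x_J>w)$ lies within $3\rho+K\varepsilon$ of the interval $[R_J(u^-),R_J(u^+)]$. This interval contains $R_J(u)$, and its length is at most

$$
\sum_{l\in J}P_i\big(u_l^-\le e^{-x_l}<u_l^+\big).
$$

If $u_l\le1$, the summand is at most $u_l^+-u_l^-\le3\rho$, by (2.1). If $u_l>1$, note that under $P_i$ the coordinate $x_l$ is a standard exponential variable plus an independent variable. Its law on $\mathbb R$ therefore has a density bounded by one, and the summand is at most $\log(u_l^+/u_l^-)\le4\rho$. ∎

**Lemma S2.** *Let $\varphi=\prod_{l\in J}\varphi_l(x_l)$ with $|J|\le3r-2$. Suppose that each $\varphi_l$ is left-continuous, has finite total variation $\mathrm{TV}(\varphi_l)$ and vanishes on $[-\infty,1-\eta L]$. Suppose also that one factor vanishes on $[-\infty,0]$. Then*

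$$
|\hat\Lambda(\varphi)-\Lambda(\varphi)|\le\Delta\prod_{l\in J}\mathrm{TV}(\varphi_l).
$$

*Proof.* Write $\varphi_l(y)=\int 1\{y>w_l\}\,\mu_l(dw_l)$, where the signed measure $\mu_l$ has total variation $\mathrm{TV}(\varphi_l)$. The product of the $\mu_l$ is carried by the vectors $w$ in the definition of $\Delta$. Now apply Fubini's theorem. ∎

### S2.2 Proof of identity (3.3)

If $i$ and $j$ lie in different blocks, then $g$ and its derivatives vanish $\Lambda$-almost everywhere, and every term is zero.

Otherwise, apply Lemma S4 to $g\psi_i$ in direction $j$, and to $\partial_jg$ in direction $i$. This gives

$$
\Lambda(g\Theta_{ij})+\Lambda(\psi_i\,\partial_jg)=\Lambda(g\psi_i\psi_j),\qquad \Lambda(\partial_i\partial_jg)=\Lambda(\psi_i\,\partial_jg).
$$

Hence $\theta_{ij}(f)=\Lambda(g\psi_i\psi_j-\partial_i\partial_jg)$. Two more applications of Lemma S4 give

$$
\Lambda\big(Q(g;S,S')\big)=\Lambda\big(g\{S\psi_j+S'\psi_i-SS'\}-\partial_i\partial_jg\big).
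$$

The expression in braces equals $\psi_i\psi_j-(S-\psi_i)(S'-\psi_j)$, which proves (3.3). ∎

### S2.3 Conclusion of the proof

For all $m$, we have $\mathrm{TV}(b_m)\le1$ and $\mathrm{TV}(b_m')\le2\pi$. The functions $a$ and $a'$ also have finite total variation. Total variation is submultiplicative on functions that vanish near $-\infty$.

Expand $Q(a_ia_jf;S,S')$ by the product rule. The result is a linear combination of products as in Lemma S2, whose factors have total variation at most $C$ and whose coefficients have absolute sum at most $CM^2$. Each product involves at most $r+2(r-1)=3r-2$ coordinates, because $f$ already involves $i$ and $j$. The same applies to the integrand in (3.1).

Consequently, uniformly over $i,j$, $f\in\mathcal F_{ij}$, $S\in\mathcal B_i(M)$ and $S'\in\mathcal B_j(M)$,

$$
\big|(\hat\Lambda-\Lambda)\big(a_iS^2-2\partial_i(a_iS)\big)\big|+\big|(\hat\Lambda-\Lambda)\big(Q(a_ia_jf;S,S')\big)\big|\le CM^2\Delta. \tag{S2.3}
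$$

By Lemma S4,

$$
\Lambda\big(a_iS^2-2\partial_i(a_iS)\big)=\Lambda\big(a_i(S-\psi_i)^2\big)-\Lambda(a_i\psi_i^2).
$$

Comparing $\hat\psi_i$ with the best approximation of $\psi_i$ in $\mathcal B_i(M)$, and using (S2.3), we get

$$
\Lambda\big(a_i(\hat\psi_i-\psi_i)^2\big)\le\alpha^2+CM^2\Delta+M^2/\sqrt k. \tag{S2.4}
$$

Since $|a_ia_jf|\le\sqrt{a_ia_j}$, the Cauchy–Schwarz inequality, (3.3) and (S2.3) yield

$$
|\hat\theta_{ij}(f)-\theta_{ij}(f)|\le CM^2\Delta+\Lambda\big(a_i(\hat\psi_i-\psi_i)^2\big)^{1/2}\Lambda\big(a_j(\hat\psi_j-\psi_j)^2\big)^{1/2}.
$$

The theorem follows from (S2.4) and Proposition S1. ∎

## S3 Proofs of the lower bounds

### S3.1 A construction in the domain of attraction

Let $W$ be a random vector with $\max_l\mathbb E\exp(W_l^2/A_0)\le A_0$. Define

$$
\mu_W(\mathcal S)=\int_{\mathbb R}e^{-y}\,\mathbb P(y\mathbf 1+W\in\mathcal S)\,dy,\qquad m_l=\log\mathbb Ee^{W_l}.
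$$

Then $\Lambda_W=\mu_W(\cdot+m)$ satisfies (2.1). In this subsection, constants depend only on $A_0,\xi,\eta,r$.

**Lemma S3.** *Let $X$ have continuous margins. Suppose that, for all $l\in V$, $z\in\mathbb R$ and Borel sets $\mathcal S\subset\{x_l>z\}$,*

$$
|\mathbb P(X\in\mathcal S)-\mu_W(\mathcal S)|\le A_0\,e^{-(1+\xi)z}. \tag{S3.1}
$$

*Then $X$ is in the domain of attraction of $\Lambda_W$, and Assumption 1 holds with $K=K(A_0,\xi,\eta,r)$.*

*Proof.* Each exponential moment of $W_l$ is bounded in terms of $A_0$ and its order. After subtracting the bounded vector $m$ from $X$ and $W$, we may assume that $m=0$. Part (b) follows from

$$
P_i(x_l\le-z)\le\mathbb E\big[e^{W_i}1\{W_i-W_l\ge z\}\big]\le Ce^{-\xi z/\eta}.
$$

For part (a), let $u\in(0,1/q]^J$ with $u_i\le1$, and put $z_l=-\log(qu_l)\ge0$. Choose $z_l'\in[-\infty,\infty)$ with $\mathbb P(X_l>z_l')=e^{-z_l}$. Then

$$
\mathbb P\big(F_J(X_J)>1-qu\big)=\mathbb P(X_J>z').
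$$

By (S3.1), $|\mathbb P(X_J>z)-qR_J(u)|\le Cq^{1+\xi}$. It remains to compare $z$ with $z'$.

Let $H_l$ be the interval between $z_l$ and $z_l'$. By (S3.1),

$$
\mathbb P(X_i\in H_i)=|\mathbb P(X_i>z_i)-e^{-z_i}|\le Cq^{1+\xi}.
$$

For $l\ne i$, (S3.1) and Markov's inequality with exponent $1+\xi$ give

$$
\begin{aligned}
\mathbb P(X_i>z_i,\,X_l\in H_l)&\le Cq^{1+\xi}+\int_{H_l}e^{-v}\,\mathbb E\big[e^{W_l}1\{v+W_i-W_l>z_i\}\big]\,dv\\
&\le Cq^{1+\xi}\Big(1+\int_{H_l}e^{\xi v}\,dv\Big).
\end{aligned}
$$

Condition (S3.1) also gives $|e^v\,\mathbb P(X_l>v)-1|\le Ce^{-\xi v}$. Hence there is a constant $z_0$ such that $|z_l'-z_l|\le Ce^{-\xi z_l}\le1$ when $z_l\ge z_0$. By monotonicity, $H_l\subset[-\infty,z_0+1]$ when $z_l<z_0$. In both cases the last integral is at most $C$.

Summing over $l\in J$ proves (a). The same argument applies to every $J\subset V$, with a constant depending on $|J|$, and this gives the domain of attraction. ∎

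If $T$ is standard exponential and independent of $W$, then $X=T\mathbf 1+W$ satisfies (S3.1), after enlarging $A_0$. Indeed, the left side of (S3.1) is at most

$$
\int_{-\infty}^0e^{-y}\,\mathbb P(W_l>z-y)\,dy\le\xi^{-1}\,\mathbb E\big[e^{(1+\xi)W_l}\big]\,e^{-(1+\xi)z}. \tag{S3.2}
$$

### S3.2 Proof of Theorem 3

For all large $d$, there is a simple 4-regular graph on $V$ whose Laplacian $\Theta^0$ has second smallest eigenvalue at least $1/2$. This follows from Friedman (2008): the second adjacency eigenvalue of a random 4-regular graph is at most $2\sqrt3+o(1)$ with probability tending to one.

Let $\vartheta\in(0,1]$. For each non-edge $\pi=(i,j)$, put $\Theta^\pi=\Theta^0+\vartheta vv^\top$, where $v$ is the difference of the $i$th and $j$th unit vectors. Let $W^0$ and $W^\pi$ be centered Gaussian vectors whose covariances are the pseudo-inverses of $\Theta^0$ and $\Theta^\pi$. These covariances have operator norm at most 2.

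**The limit models.** The measure $\mu_{W^\pi}$ has density proportional to $\exp(-d^{-1}\sum_l x_l-x^\top\Theta^\pi x/2)$. Hence $\Lambda_{W^\pi}$ is Hüsler–Reiss with precision matrix $\Theta^\pi$, and its graph is the regular graph with the edge $\pi$ added.

Its scores are $1/d+(\Theta^\pi(x+m))_i$, with $|m|\le1$, so Assumption 2 holds with an absolute constant $B$. Its variogram is bounded by 4, so its extremal correlations are at least $2-2\Phi(1)$, where $\Phi$ is the standard normal distribution function. By Proposition 2(ii), the choice $\vartheta=e\kappa/\{2-2\Phi(1)\}$ gives $\min(\kappa_{ij},\omega_{ij})\ge\kappa$ on every edge.

**The distributions of the data.** Put $y=\vartheta\,\mathrm{Var}(v^\top W^0)\le4\vartheta$. The density of the law of $W^\pi$ with respect to that of $W^0$ is $\sqrt{1+y}\,\exp\{-\vartheta(v^\top w)^2/2\}$. Therefore

$$
\chi^2(W^\pi\,\|\,W^0)=\frac{1+y}{\sqrt{1+2y}}-1\le\frac{y^2}2\le8\vartheta^2. \tag{S3.3}
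$$

Let $T$ be an independent standard exponential variable, let $t_0=\xi^{-1}\log(1/\vartheta)$, and define

$$
X^0=T\mathbf 1+W^0,\qquad X^\pi=T\mathbf 1+W^0\,1\{T\le t_0\}+W^\pi\,1\{T>t_0\}.
$$

By (S3.3) and the Cauchy–Schwarz inequality, the laws of $W^0$ and $W^\pi$ differ on any Borel subset of $\{w_l>z\}$ by at most

$$
3\vartheta\,\mathbb P(W_l^0>z)^{1/2}\le C\vartheta e^{-(1+\xi)z},\qquad z\in\mathbb R.
$$

For $\mathcal S\subset\{x_l>z\}$, it follows that

$$
|\mathbb P(X^\pi\in\mathcal S)-\mathbb P(T\mathbf 1+W^\pi\in\mathcal S)|\le C\vartheta\,e^{-(1+\xi)z}\int_0^{t_0}e^{\xi t}\,dt\le Ce^{-(1+\xi)z}.
$$

By (S3.2) and Lemma S3, $X^\pi$ satisfies Assumption 1 with limit $\Lambda_{W^\pi}$. The constant $K$ does not depend on $d$, $\pi$ or $\vartheta$.

**The testing argument.** Conditioning on $T$ and using (S3.3), we get

$$
\mathrm{KL}(X^\pi\,\|\,X^0)\le8\vartheta^2e^{-t_0}=8\vartheta^{2+1/\xi}.
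$$

For $d\ge16$ there are at least $d$ non-edges, and they give distinct graphs. By Fano's inequality, the largest error probability of any estimator over the $X^\pi$ is at least

$$
1-\frac{8n\vartheta^{2+1/\xi}+\log2}{\log d}.
$$

This is at least $1/2$ if $c$ is small enough. ∎

### S3.3 Proof of Theorem 4

Let $h=\frac12\tanh$. Take $X=T\mathbf 1+(W_1,W_2,W_3,0)$, where $T$ is an independent standard exponential variable. With respect to the standard Gaussian law, give $(W_1,W_2,W_3)$ one of the densities

$$
1+h(w_1)h(w_2)\qquad\text{or}\qquad\{1+\sigma(w_3)h(w_1)\}\{1+\sigma(w_3)h(w_2)\}.
$$

Here $\sigma:\mathbb R\to[-1,1]$ has bounded derivatives of all orders. Call the resulting laws of $X$ respectively $P^*$ and $P_\sigma$.

Both densities take values in $[1/4,9/4]$. By (S3.2) and Lemma S3, Assumption 1 holds with a common $K$. The density of $\mu_W$ is $e^{-x_4}$ times the Lebesgue density of $(W_1,W_2,W_3)$ at $(x_l-x_4)_{l\le3}$. Hence $\Theta_{12}\equiv0$ under $P_\sigma$, whereas under $P^*$ we have $\Theta_{12}<0$ and $\Theta_{13}\equiv0$. Neither graph is complete, so Assumption 2 holds with a finite $B$ by Proposition 1(i). Thus $P_\sigma\in\mathcal P_0$ and $P^*\in\mathcal P\setminus\mathcal P_0$.

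For an integer $m\ge3$, let $\varrho$ be a smooth function with values in $[0,1]$, supported in $(0,1)$ and equal to one on $[1/m,1-1/m]$. Put

$$
\sigma(w)=\sum_{j\in\mathbb Z}\zeta_j\,\varrho(mw-j),
$$

where the $\zeta_j$ are independent symmetric signs.

The $n$ copies of $W_3$ are independent standard normal variables under all these laws. With probability tending to one as $m\to\infty$, they fall in distinct intervals $[j/m,(j+1)/m)$, at points where $|\sigma|=1$. On this event, each observation uses its own sign. Averaging over that sign turns the second density into the first.

Hence the average of $P_\sigma^{\otimes n}$ over the signs converges to $(P^*)^{\otimes n}$ in total variation, and the claim follows. ∎

## S4 Auxiliary results and proofs

### S4.1 Integration by parts, tails and approximation

**Lemma S4.** *Let $\varphi$ be locally Lipschitz in $x_i$ and vanish for $x_i\le0$. If $\varphi$, $\partial_i\varphi$ and $\varphi\psi_i$ are $\Lambda$-integrable, then $\Lambda(\partial_i\varphi)=\Lambda(\varphi\psi_i)$.*

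*Proof.* Only the block of $i$ contributes. For almost every value of its other coordinates, the function $x_i\mapsto\varphi\lambda$ is integrable and has the integrable derivative $(\partial_i\varphi-\varphi\psi_i)\lambda$. The integral of this derivative over $\mathbb R$ is therefore zero. ∎

Let $I_0=[2-\eta L,\ 1+\xi L]$, which may be empty.

**Lemma S5.** *Let Assumption 1(b) hold.*

*(i) If $l$ is at graph distance at most two from $i$, then $P_i(|x_l|>z)\le Ce^{-cz}$ for all $z\ge0$.*

*(ii) Let $i,j\in V$, possibly equal, and let $A\subset\mathrm{ne}[i]\cup\mathrm{ne}[j]$ with $|A|\le2r$. Then*

$$
\int_{\{x_i>0,\ x_j>0,\ x_A\notin I_0^A\}}(1+|x_A|)^{2\gamma}\,d\Lambda\le C\ell^{2\gamma}\varepsilon .
$$

*Proof.* Put $\zeta=\xi/\eta$. For every $l$, we have $P_i(x_l>z)\le e^{-z}$. For $l\in\mathrm{ne}[i]$, Assumption 1(b) gives $P_i(x_l\le-z)\le Ke^{-\zeta z}$ for all real $z$.

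If $l'\in\mathrm{ne}[i]$ and $l\in\mathrm{ne}[l']$, then (2.1) gives

$$
P_i(x_l\le-z)\le P_i(x_{l'}\le-z')+e^{z'}P_{l'}(x_l\le z'-z).
$$

For $z'=\zeta z/(1+2\zeta)$, the right side is at most $2Ke^{-\zeta z'}$. This proves (i).

By the first two bounds of this proof, the domain of integration in (ii) has measure at most $C\varepsilon$. Split the integral at $|x_A|=C'\ell$. The inner part is at most $C\ell^{2\gamma}\varepsilon$. By (i), the outer part is at most $Ce^{-\ell}\le C\varepsilon$ if $C'$ is large enough. ∎

**Lemma S6.** *Let $|A|\le r$, let $p\in\{1,\dots,3r\}$, and let $N'\in[1,N]$. For each $h\in C^p(\mathbb R^A)$ with $\|h\|_p<\infty$, there is $h^\circ=\sum_{f\in\mathcal F_A}c_ff$ such that*

$$
\sum_f|c_f|\le C\|h\|_p\,\ell^\beta (N')^{3r-p}
$$

*and, on $\mathbb R^A$,*

$$
|h-h^\circ|\le\|h\|_p\Big\{C\ell^\beta(N')^{-p}+(1+|x_A|)^\gamma\,1\{x_A\notin I_0^A\}\Big\}.
$$

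*Proof.* Assume $\|h\|_p=1$, and define

$$
H=h\prod_{l\in A}a(x_l-1+\eta L)\,a(2+\xi L-x_l).
$$

Then $H=h$ on $I_0^A$, and $|h-H|\le|h|$ everywhere. The function $H$ vanishes outside $I^A$, and its derivatives up to order $p$ are bounded by $C\ell^\gamma$.

Extend $H$ from $I^A$ so that, in each variable, it is $2\ell$-periodic and odd about the left endpoint of $I$. The extension is $C^p$.

Jackson's theorem (Timan, 1963, Section 5.3) states that a $2\ell$-periodic $C^p$ function is uniformly within $C(\ell/j)^p$ times the bound on its $p$th derivatives of a trigonometric polynomial of degree at most $j$ in each variable. For $m\ge0$, we thus obtain $H_m$ of degree at most $2^m$ with

$$
\|H-H_m\|_\infty\le C\ell^{\gamma+p}2^{-mp}.
$$

Taking the odd part in each variable does not increase this error, so we may assume that $H_m$ is a sine polynomial.

Put $H_{-1}=0$. The polynomial $H_m-H_{m-1}$ has at most $2^{mr}$ sine coefficients, each bounded by $C\ell^{\gamma+p}2^{-mp}$. Passing to the normalization of the $b_j$ multiplies each coefficient by at most $(2\cdot4^m)^r$. The resulting coefficients have absolute sum at most $C\ell^{\gamma+p}2^{m(3r-p)}$.

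Let $m^*=\lfloor\log_2N'\rfloor$, which is at most $C\ell$. Take $h^\circ=H_{m^*}1_{I^A}$ and sum the last bound over $m\le m^*$. ∎

### S4.2 Proof of Proposition 1

(i) We use the Möbius inversion from the proof of the Hammersley–Clifford theorem. Write $\psi_i(x)=\Psi(w)$, where $w_l=x_l-x_i$ for the neighbors $l$ of $i$. Let $w^A$ be $w$ with the coordinates outside $A$ set to zero. Then $\Psi=\sum_A\Psi_A$, where

$$
\Psi_A(w)=\sum_{A'\subset A}(-1)^{|A\setminus A'|}\,\Psi(w^{A'}).
$$

Suppose that $l,l'\in A$ are distinct and not adjacent. Then $\log\lambda$, and hence $\Psi$, is the sum of a function free of coordinate $l$ and a function free of coordinate $l'$. It follows that $\Psi_A=0$.

Thus only the sets $A$ for which $A\cup\{i\}$ is a clique contribute, and there are at most $(s+1)^{r-1}$ of them. By the chain rule, each such term has norm at most $2^{r+\gamma}r^pB_0$ as a function of $x_{A\cup\{i\}}$.

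(ii) Assumption 1(a) follows from Remark 1.

Let $l$ be a neighbor of $i$. Under $P_i$, the negative log-density of $w=(x_j-x_i)_{j\ne i}$ has Hessian $\Theta_{\setminus i,\setminus i}$. As a quadratic form, this dominates $v\mapsto c_0v_l^2$. By Prékopa's theorem on marginals of log-concave functions, the density of $w_l$ is $\exp(-c_0w_l^2/2)$ times a log-concave function. Such a law, with mean $\bar w$, satisfies

$$
\mathbb Ee^{y(w_l-\bar w)}\le e^{y^2/(2c_0)},\qquad y\in\mathbb R
$$

(Bakry, Gentil and Ledoux, 2014, Sections 5.4 and 5.7).

Since $\mathbb Ee^{w_l}=\Lambda(x_l>0)=1$, this bound and Jensen's inequality give $-1/(2c_0)\le\bar w\le0$. Each exponential moment of $w_l$ is therefore bounded independently of $d$, and Assumption 1(b) follows.

Lemma S4 with $\varphi=a_i$ gives $P_i(\psi_i)=1$. We also have $|\psi_i(x)-\psi_i(0)|\le c_0^{-1}\sum_l|w_l|$, where the sum runs over the neighbors of $i$. Hence $|\psi_i(0)|$, and with it $\|\psi_i\|_p$ for $\gamma=1$, is bounded in terms of $c_0$ and $s$. Now apply (i). ∎

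### S4.3 Proof of Proposition 2

(i) Non-edges clearly have $\kappa_{ij}=0$. Conversely, suppose that $\kappa_{ij}=0$, and let $A\ni j$ be a set in the decomposition of $\psi_i$. The $x_A$-marginal of the finite signed measure $a_ia_j\Theta_{ij}\,d\Lambda$ annihilates all smooth compactly supported functions, so it is zero.

By Lemma S5(i), the function $\partial_j\psi_{i,A}$ is integrable with respect to this signed measure. Hence $\theta_{ij}(\partial_j\psi_{i,A})=0$. Summing over $A$ gives $\Lambda(a_ia_j\Theta_{ij}^2)=0$. Thus $\Theta_{ij}$ vanishes on $\{x_i>1,\,x_j>1\}$, and by translation invariance it vanishes everywhere.

(ii) By (2.1),

$$
\Lambda(a_ia_j|\Theta_{ij}|)\ge\int_{\{x_i>1,\,x_j>1\}}|\Theta_{ij}|\,d\Lambda=\omega_{ij}/e. \tag{S4.1}
$$

Now take $h=1$.

(iii) We may assume that $(i,j)\in E$. The function $\Theta_{ij}$ depends only on $x_A$, where $A=\{i,j\}$ if $r=2$ and $A=\mathrm{ne}[i]$ otherwise. In both cases $|A|\le r$.

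Put $H=a_ia_j\Theta_{ij}\lambda$. Any derivative of $H$ of order at most $p-1$ in the variables $x_A$ is a sum of a bounded number of terms. Each term is the product of $\lambda$, a derivative of $a_ia_j$, and at most $p$ derivatives of order $0,\dots,p$ of the scores $\psi_l$ with $l\in A$. By Assumption 2 and Lemma S5(i), the last factors have $L^p(P_i)$ norm at most $C(p,B)$. Hölder's inequality therefore bounds the $L^1(dx)$ norms of these derivatives of $H$ by $C(p,B)$.

Let $\varrho$ be a smooth, symmetric, compactly supported kernel on $\mathbb R^A$, with integral one and vanishing moments of orders $1,\dots,p-2$. Let $\varrho_\sigma$ be its rescaling to bandwidth $\sigma\in(0,1]$. Taylor's formula gives

$$
\|H-H*\varrho_\sigma\|_{L^1(dx)}\le C\sigma^{p-1},
$$

where the convolution acts on $x_A$ only.

The function $\varphi=\operatorname{sign}\Theta_{ij}$ depends only on $x_A$, and $\|\varphi*\varrho_\sigma\|_{3r}\le C\sigma^{-3r}$. By (S4.1),

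$$
\omega_{ij}/e\le\int\varphi H\,dx\le\theta_{ij}(\varphi*\varrho_\sigma)+C\sigma^{p-1}\le C\sigma^{-3r}\kappa_{ij}+C\sigma^{p-1}.
$$

Since $\omega_{ij}\le CB$, we may take $\sigma^{p-1}=c\,\omega_{ij}$ with a small constant $c$. This proves the claim. ∎
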